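\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Veech groups of the second kind]{Veech groups of the second kind from the relative cohomology of covers of the flat pillowcase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the stabilizers in the affine group of a family of subspaces of the relative cohomology of square-tiled surfaces. As an application, every finitely generated torsion-free Fuchsian group of the second kind is quasiconformally conjugate to the Veech group of a $\Z^d$-cover of a square-tiled surface.
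\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a square-tiled surface with vertex set $\Sigma$. A subspace $W\subset H^1(M,\Sigma;\Q)$ of codimension $d$ determines a $\Z^d$-cover of $M-\Sigma$, and an affine diffeomorphism of $(M,\Sigma)$ lifts to this cover exactly when it preserves $W$. The action of the affine group on relative cohomology therefore governs the symmetries of periodic translation surfaces. This action was calculated by Matheus and Yoccoz \cite{my} for the Wollmilchsau and the Ornithorynque, and by Wu \cite{wu} for all abelian covers of the flat pillowcase. Here we allow non-abelian covers, and ask which groups occur as stabilizers.

This is the periodic case of the problem of deciding which Fuchsian groups are Veech groups. Two well-known questions for closed surfaces are whether a Veech group can be generated by one hyperbolic element, and whether it can be non-elementary and of the second kind, that is, with limit set smaller than the circle \cite{hmsz}. We show that for periodic surfaces both things happen, and that every topological type of the second kind occurs. Throughout, Veech groups are subgroups of $PSL(2,\R)$. The Veech group of an infinite surface consists of the derivatives of \emph{all} its orientation preserving affine diffeomorphisms.

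\begin{thm}\label{types}
Every finitely generated torsion-free Fuchsian group of the second kind is quasiconformally conjugate to the Veech group of a $\Z^d$-cover of a square-tiled surface, for some $d$.
\end{thm}

The theorem follows from an exact realization result. Put
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \alpha=T^4,\quad \beta=U^4 .$$
In $PSL(2,\Z)$ the group $A=\langle\alpha,\beta\rangle$ is free, and has index two in the Hecke group $A^+=\langle\alpha,S\rangle$. The quotient $\mathbb H^2/A$ is a sphere with two cusps and one funnel. In Section 5 we define a class of \emph{graded} subgroups of $A$. It contains $A$ and every finitely generated subgroup of the commutator subgroup $[A,A]$.

\begin{thm}\label{main}
Let $H$ be a finitely generated subgroup of $[A,A]$, or more generally a graded subgroup of $A$. There are a translation surface $M$, which is a finite normal cover of the pillowcase, and a subspace $W\subset H^1(M,\Sigma;\Q)$ containing the classes of $dx$ and $dy$, such that:
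\begin{enumerate}
\item the derivatives of the affine diffeomorphisms of $M$ that preserve $W$ form exactly the group $H$;
\item the Veech group of the $\Z^d$-cover determined by $W$ is $H$.
\end{enumerate}
\end{thm}

For example, the cyclic group generated by $\alpha\beta\alpha^{-1}\beta^{-1}=\left(\begin{smallmatrix}273&-64\\64&-15\end{smallmatrix}\right)$ is the Veech group of a periodic surface. The condition that $W$ contains $dx$ and $dy$ says that the cover has no drift.

The first step is to cut $PSL(2,\Z)$ down to $A^+$. For this we use a sequence $X_N$ of unbranched abelian covers of the Wollmilchsau, all with Veech group $PSL(2,\Z)$. Let $W_N\subset H^1(X_N,\Sigma;\Q)$ be the span of the core curves of the horizontal and vertical cylinders.

\begin{thm}\label{top}
For all sufficiently large $N$:
\begin{enumerate}
\item an affine diffeomorphism of $X_N$ preserves $W_N$ if and only if its derivative lies in $A^+$;
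\item $X_N$ has a $\Z$-cover without drift whose Veech group is $A$ or $A^+$.
\end{enumerate}
\end{thm}

The second step cuts $A$ down to $H$. We build covers in whose relative cohomology $A$ acts by prescribed extensions of a two-dimensional representation by a permutation representation. A ping-pong argument then gives the stabilizer.

\begin{rem}
We do not settle the two questions for closed surfaces, and we do not decide whether every finitely generated subgroup of $PSL(2,\Z)$ is the Veech group of a periodic surface. In Theorem \ref{main} the rank $d$ is large and depends on $H$. As in \cite{hw}, covers may have infinite cone angle over $\Sigma$.
\end{rem}

Ellenberg and McReynolds \cite{em}, building on Diaz--Donagi--Harbater \cite{ddh} and Asada \cite{as}, realized every finite index subgroup of $\Gamma(2)/\pm I$ by a closed square-tiled surface. We borrow from these papers the use of covers of the pillowcase that are unbranched over one corner. For periodic surfaces, Hubert--Schmith\"usen \cite{hs} found infinitely generated Veech groups, and Hooper--Weiss \cite{hw} and Pardo \cite{pa} gave conditions that force the Veech group to be large. For instance, it is of the first kind for every $\Z$-cover without drift of a square-tiled surface of genus two \cite{hw}. The Veech group of the Mucube was calculated in \cite{orss} and is infinitely generated; see \cite{dhv} for a general account. Without periodicity there is much more freedom: Przytycki--Schmith\"usen--Valdez \cite{psv} realize every countable group without contracting elements, and every finitely generated free group is isomorphic to the Veech group of an infinite surface of finite area \cite{arsvw}. Those constructions do not give covers of a closed surface with abelian deck group, where the whole Veech group has to be cut out in one finite-dimensional representation.

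Section 2 relates Veech groups to stabilizers. In Section 3 we construct $X_N$, and in Section 4 we prove Theorem \ref{top}. Section 5 contains the ping-pong argument. We prove Theorem \ref{main} in Section 6 and Theorem \ref{types} in Section 7.

We end the introduction with notation. The pillowcase $P$ is the quotient of $\R^2$ by the maps $v\mapsto\pm v+m$, $m\in2\Z^2$. Its corners $z_1,z_2,z_3,z_4$ are the images of $(0,0),(1,0),(1,1),(0,1)$. Covers of $P$ are connected, and branched only over the corners. On every cover $M$ we write $\Sigma$ for the preimage of the corners, and $M^\circ=M-\Sigma$. By duality we identify $H^1(M,\Sigma;\Q)$ with $H_1(M^\circ;\Q)$, so closed curves define cohomology classes. The cohomology of an intermediate cover is regarded as a subspace of $H^1(M,\Sigma;\Q)$ by pullback. The cover $\widetilde M_W$ determined by $W$ corresponds to the kernel of
$$\pi_1(M^\circ)\longrightarrow H_1(M^\circ;\Q)/W .$$
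The affine diffeomorphisms of $P$ that fix all four corners form the group $\Gamma(2)/\pm I=\langle T^2,U^2\rangle$. Its intersection with $A^+$ is $A$.

\section{Affine diffeomorphisms of periodic covers}

Let $\mathcal A$ be the affine group of the universal cover of $P^\circ$. Under the developing map, an element of $\mathcal A$ covers an affine map of the plane that preserves $\R^2-\Z^2$, that is, an element of $\Z^2\rtimes SL(2,\Z)$. Such maps descend to $P$, so $\pi_1(P^\circ)$ is normal in $\mathcal A$. We call a finite cover $M$ of $P$ \emph{characteristic} if $\pi_1(M^\circ)$ is normal in $\mathcal A$. Since $\pi_1(P^\circ)$ has finitely many subgroups of each index, finitely many finite covers of $P$ always have a common characteristic cover. The next lemma is a version of the description of Veech groups in \cite{sch}.

\begin{lem}\label{veech}
Let $M$ be a translation surface that is a characteristic cover of $P$. The Veech group of $\widetilde M_W$ consists of the derivatives of the affine diffeomorphisms of $(M,\Sigma)$ that preserve $W$.
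\end{lem}

\begin{proof}
Every affine diffeomorphism of $\widetilde M_W$ or of $M^\circ$ lifts to an element of $\mathcal A$. Every element of $\mathcal A$ descends to $M^\circ$. It descends to $\widetilde M_W$ exactly when it normalizes $\pi_1(\widetilde M_W)$, which happens exactly when its action on $H_1(M^\circ;\Q)$ preserves $W$.
\end{proof}

Let $D$ be a finite group with generators $x,y$. Form a surface from squares indexed by $D$, in which the square $g$ has right neighbor $gx$ and upper neighbor $gy$. Let $D$ act on functions by $(h\xi)(g)=\xi(gh)$. A relative cohomology class is given by its values $\xi(g)$ on the bottom edges and $\eta(g)$ on the left edges, subject to $\xi+x\eta=\eta+y\xi$, or
\begin{equation}\label{rel}
(1-x)\eta=(1-y)\xi .
\end{equation}
The horizontal and vertical core curves span the classes with $x\eta=\eta$ and $y\xi=\xi$. These are the classes for which \emph{the common value in \eqref{rel} is zero}.

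We can tile the same surface by parallelograms with sides $(1,0),(1,1)$, or with sides $(1,1),(0,1)$. The surface and the class are then described by new data:
\begin{equation}\label{moves}
T:(x,y,\xi,\eta)\mapsto(x,\,xy,\,\xi,\,\xi+x\eta),\qquad
U:(x,y,\xi,\eta)\mapsto(yx,\,y,\,\eta+y\xi,\,\eta).
\end{equation}
A matrix $\gamma\in SL(2,\Z)$ with non-negative entries is a positive word in $T$ and $U$. Applying the moves \eqref{moves} as the word is read from left to right gives the data $(x',y',\xi',\eta')$ of the tiling whose sides are the columns of $\gamma$. The class lies in the span of the core curves in these two directions if and only if $(1-x')\eta'=0$.

\section{Abelian covers of the Wollmilchsau}

Let $\mathbf H$ be the quaternions, and let $D$ be the group of isometries of $\mathbf H$ generated by
$$x(v)=\bi v,\qquad y(v)=\bj(v-1)+1 .$$
These have order four, and their only fixed points are $0$ and $1$ respectively. The linear part of $g\in D$ is left multiplication by an element $\bar g$ of the quaternion group $Q_8$. The kernel $\Lambda$ of $D\to Q_8$ consists of translations by quaternions with integer coordinates. Let $X_N$ be the surface formed as in Section 2 from $D/N\Lambda$ and $x,y$. Then $X_1$ is the Wollmilchsau \cite{fo,hes}. The commutator of $x$ and $y$ has linear part $-1$, so every vertex of $X_N$ has angle $4\pi$. Closely related groups and covers are studied in \cite{bh,aw}.

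Put $u=(1+\bi+\bj-\bk)/2$, and define isometries
$$\tau(v)=\tfrac12(1+\bi)\,v\,(1-\bk),\qquad \sigma(v)=1+\tfrac12(\bi+\bj)\,v\,(\bi+\bj).$$
The map $xy$ has linear part $\bk$ and fixes $u=\tau(1)$. Comparing linear parts and fixed points, we see that $\tau$ conjugates $(x,y)$ to $(x,xy)$, and that the involution $\sigma$ conjugates $(x,y)$ to $(y,x)$. So $\sigma\tau\sigma$ conjugates $(x,y)$ to $(yx,y)$. Hence every pair $(x',y')$ produced by the moves \eqref{moves} is conjugate to $(x,y)$ by an isometry. In particular, the fixed points of $x'$ and $y'$ are at distance $1$.

The maps $\tau$ and $\sigma$ normalize $D$ and $N\Lambda$. Therefore $T$ and $U$ are derivatives of affine diffeomorphisms of $X_N$, and $X_N$ has a reflection exchanging the horizontal and vertical directions. Also $X_N$ is a normal cover of $\R^2/\Z^2$, and it covers $\R^2/2\Z^2$ through $D\to Q_8/\pm1$. So $X_N$ is a characteristic cover of $P$.

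The group $D$ acts on finite measures on $\mathbf H$ by pushing forward. Relation \eqref{rel} and the moves \eqref{moves} make sense for a pair of measures, and the moves preserve the relation. We always start from
$$(\xi,\eta)=(\delta_1,0),$$
for which both sides of \eqref{rel} vanish. Define $\Psi(p,q)\in\C$, for coprime integers $p,q\ge0$, by
$$\Psi(1,0)=\Psi(0,1)=0,\qquad \Psi(p,p+q)=p+i\Psi(p,q),\qquad \Psi(p+q,q)=q-i\Psi(p,q).$$

\begin{lem}\label{moment}
Let $\gamma$ be a positive word in $T,U$ that begins with $T$, and let $(p,q)$ be its top row. The resulting measures $\xi',\eta'$ have masses $p,q$. The first moment $\omega\in\mathbf H$ of $(1-x')\eta'$ has norm $\sqrt2\,|\Psi(p,q)|$.
\end{lem}

\begin{proof}
The statement about masses is clear. We follow $\omega$ through one move, in coordinates in which the current pair of isometries is $(x,y)$. Since $(1-x)\eta$ has mass zero, $\omega$ transforms by the linear part of a change of coordinates.

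Let $\xi$ have mass $p$ and first moment $m$. By \eqref{rel}, $(1-\bj)(m-p)=\omega$. After the move $T$, the measure $(1-x)(\xi+x\eta)$ has first moment
$$(1-\bi)m+\bi\omega=p(1-\bi)+\big((1-\bi)(1-\bj)^{-1}+\bi\big)\omega=p(1-\bi)+u\omega .$$
We return to standard coordinates by applying $\tau^{-1}$, and obtain
$$p(\bj-\bi)+(1-\bk)\,\omega\,(1-\bk)^{-1}.$$
Conjugation by $1-\bk$ is a quarter turn of the plane $\R\bi+\R\bj$. Identify this plane with $\C$ so that $\bj-\bi$ is $1$ and the quarter turn is multiplication by $i$. Then the move $T$ acts by $\omega\mapsto p+i\omega$. The linear part of $\sigma$ acts on this plane as complex conjugation, so the move $U$ acts by $\omega\mapsto q-i\omega$. Initially $\omega=0$.
\end{proof}

\begin{lem}\label{psi}
If $\frac12\le q/p\le2$, then $|\Psi(p,q)|\ge\frac1{20}\max(p,q)$.
\end{lem}

\begin{proof}
We have $\Psi(q,p)=\overline{\Psi(p,q)}$. For $0\le q\le p$ put $f(q/p)=\Psi(p,q)/p$. Then $f(0)=0$. If $1/t=n+t'$ with $n\ge1$ an integer and $0\le t'<1$, the recursion gives
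$$f(t)=t\Big(\sum_{l=0}^{n-1}(-i)^l+(-i)^n\,\overline{f(t')}\Big).$$
We prove by induction on the denominator of $t$ that
$$|f(t)|\le\min\big(2,(2+\sqrt2)t\big),\qquad \re f(t)\ge-\tfrac9{10},\qquad \im f(t)\le\tfrac9{10}.$$
The bound $(2+\sqrt2)t$ follows from $|f(t')|\le2$. It gives $|f(t)|\le2$ if $n\ge2$, and all the other claims if $n\ge4$. If $n=1$, then $|f(t')|\le1+2t'$ by induction, so $|f(t)|\le(2+2t')/(1+t')=2$. Now write $f(t')=a+ib$. For $n=1,2,3$ we have respectively
$$f(t)=t(1-b-ia),\qquad f(t)=t\big(1-a+i(b-1)\big),\qquad f(t)=t\big(b+i(a-1)\big).$$
As $t\le1/n$, the real parts are at least $0,-\frac12,-\frac23$, and the imaginary parts are at most $\frac9{10},0,\frac13$. This completes the induction.

By symmetry we may assume $p\le q\le2p$. Then $\Psi(p,q)=p\big(1+if(q/p-1)\big)$ has real part at least $p/10\ge q/20$.
\end{proof}

\section{The stabilizer of the horizontal and vertical cylinders}

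The moment $\omega$ is the first-order term of a Fourier transform. We now show that it controls the transform at small frequencies, uniformly in the word $\gamma$. This is a perturbation of the action on cohomology by a small character, as in the twisted cocycle of \cite{fo2}.

For $\zeta\in\C$, a measure $\mu$ and a center $z\in\mathbf H$, define $\hat\mu\in\C^{Q_8}$ by
$$\hat\mu(k)=\int\exp\big(\zeta\re(k(v-z))\big)\,d\mu(v),\qquad k\in Q_8 .$$
For $g\in D$ we have
\begin{equation}\label{twist}
\widehat{g\mu}(k)=\exp\big(\zeta\re(k(gz-z))\big)\,\hat\mu(k\bar g).
\end{equation}
So an element that fixes the center acts through $Q_8$. Moving the center by a bounded amount multiplies $\hat\mu$ by a diagonal matrix $I+O(\zeta)$.

At $\zeta=0$ we need the fact that the affine group of the Wollmilchsau acts boundedly on a complement of the tautological plane in relative cohomology \cite{my,wu}. We prove it in the form used below. For functions $\xi,\eta$ of mean zero on $Q_8$, put
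$$\|(\xi,\eta)\|=\sum_\chi\max(|\xi_\chi|,|\eta_\chi|),$$
where the sum is over the four non-trivial isotypic components and $|\cdot|$ is the $\ell^2$ norm.

\begin{lem}\label{norm}
If $x,y$ generate $Q_8$, and $\xi,\eta$ have mean zero and satisfy \eqref{rel}, then the moves \eqref{moves} preserve $\|(\xi,\eta)\|$.
\end{lem}

\begin{proof}
In the two-dimensional representation, $(1-x)/\sqrt2$ and $(1-y)/\sqrt2$ are unitary. So $|\xi_\chi|=|\eta_\chi|$ before and after a move, and the move keeps one of the two functions. For a non-trivial character, \eqref{rel} gives $\xi_\chi=(1-x)v$ and $\eta_\chi=(1-y)v$ for some $v$. The moves preserve this form with the same $v$, and the maximum is $2|v|$.
\end{proof}

Write $\gamma=T^{n_1}U^{n_2}T^{n_3}\cdots$ with $r$ factors and all $n_l\ge1$. At the start of the $l$-th factor, let $x_l,\xi_l$ be the isometry and the measure that this factor leaves unchanged, and let $y_l,\eta_l$ be the other two. Thus $(x_1,y_1,\xi_1,\eta_1)=(x,y,\delta_1,0)$, and for $1\le l\le r$
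$$x_{l+1}=x_l^{n_l}y_l,\quad y_{l+1}=x_l,\quad
\xi_{l+1}=(1+x_l+\dots+x_l^{n_l-1})\xi_l+x_l^{n_l}\eta_l,\quad \eta_{l+1}=\xi_l .$$
Take the transforms $\hat\xi_l,\hat\eta_l$ with center the fixed point of $x_l$. Let $a_l,b_l$ be their means, and let $e_l$ be the norm $\|\cdot\|$ of the pair of their mean zero parts.

\begin{lem}\label{cone}
There is $\epsilon>0$, independent of $\gamma$, such that for $|\zeta|\le\epsilon$ and $1\le l\le r+1$,
$$a_l\ne0,\qquad |b_l/a_l|\le2,\qquad \re(b_l/a_l)\ge-\tfrac1{20},\qquad e_l\le|a_l| .$$
\end{lem}

\begin{proof}
All implied constants are absolute. We have $a_1=1+O(\zeta)$, $b_1=0$ and $e_1=O(\zeta)$. Suppose that the claims hold up to $l$, so that $\hat\xi_l$ and $\hat\eta_l$ are $O(|a_l|)$.

By \eqref{twist}, the pair $(\hat\xi_{l+1},\hat\eta_{l+1})$ is obtained in two stages. First we apply $n_l$ moves for the generators $\bar x_l,\bar y_l$ of $Q_8$ and exchange the names; this is a linear map of norm $O(n_l)$. Then we move the center by distance $1$. Therefore
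$$a_{l+1}=n_la_l+b_l+O(n_l\zeta a_l),\qquad b_{l+1}=a_l+O(\zeta a_l).$$
Again by \eqref{twist}, the mean zero parts of $\hat\xi_l,\hat\eta_l$ satisfy \eqref{rel} for $\bar x_l,\bar y_l$ up to an error $O(\zeta a_l)$. There are only finitely many pairs $\bar x_l,\bar y_l$, so these parts lie within $O(\zeta a_l)$ of an exact solution. Applying Lemma \ref{norm} to that solution gives
\begin{equation}\label{err}
e_{l+1}\le e_l+O(n_l|\zeta a_l|).
\end{equation}

Put $\kappa_l=a_{l+1}/a_l$. For small $\epsilon$ we get $\re\kappa_l\ge\frac9{10}n_l$ and $b_{l+1}/a_{l+1}=(1+O(\zeta))/\kappa_l$. This proves the first three claims for $l+1$. For $2\le m\le l$ we also get
$$\kappa_{m-1}\kappa_m=n_m\kappa_{m-1}+1+O(\zeta n_m\kappa_{m-1}).$$
Since $|n_m\kappa_{m-1}+1|\ge\max(1.9,\,|n_m\kappa_{m-1}|)$, this has modulus at least $3/2$ for small $\epsilon$. Hence $|a_1|+\dots+|a_{l+1}|=O(|a_{l+1}|)$. The error in \eqref{err} is $O(|\zeta a_{l+1}|)$, so summing over the previous steps gives $e_{l+1}=O(|\zeta a_{l+1}|)$. This is at most $|a_{l+1}|$ for small $\epsilon$.
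\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
(1) The translations of $X_N$ preserve $W_N$, and so do the affine maps whose derivative is a power of $S$. All horizontal and vertical cylinders have circumference $4$ and height $1$. So $\alpha$ and $\beta$ are the derivatives of multitwists in the core curves, which preserve $W_N$. Thus every affine map with derivative in $A^+$ preserves $W_N$.

Suppose that some affine map with derivative $\gamma\notin A^+$ preserves $W_N$. Choose it so that the columns $v_1,v_2$ of $\gamma$ minimize $|v_1|^2+|v_2|^2$. Multiplying on the right by $S$ if necessary, we arrange $v_1\cdot v_2\ge0$. A lattice vector strictly between $v_1$ and $v_2$ then has length greater than $1$, so the columns lie in one closed quadrant. Multiplying on the left by a power of $S$, we make $\gamma=\left(\begin{smallmatrix}p&q\\p'&q'\end{smallmatrix}\right)$ non-negative. Using the reflection of $X_N$, we may assume that its word begins with $T$, so $p,q\ge1$.

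Comparison with $\gamma\alpha^{-1}$ and $\gamma\beta^{-1}$ gives $v_1\cdot v_2\le2\min(|v_1|^2,|v_2|^2)$. If $q>2p$, then $pq'-qp'=1$ forces $q'>2p'$, so $v_1\cdot v_2>2|v_1|^2$. If $p>2q$, it forces $p'\ge2q'$, so $v_1\cdot v_2>2|v_2|^2$. Hence $\frac12\le q/p\le2$.

The measure $(1-x')\eta'$ attached to $\gamma$ equals $(1-x_{r+1})\eta_{r+1}$, by \eqref{rel}. Its transform, divided by $a_{r+1}$, is
$$F(\zeta)=\frac{(1-\bar x_{r+1})\hat\eta_{r+1}}{a_{r+1}}\in\C^{Q_8}.$$
By Lemma \ref{cone}, $F$ is holomorphic for $|\zeta|\le\epsilon$ and bounded by an absolute constant. Moreover
$$F(0)=0,\qquad F'(0)(k)=\frac{\re(k\omega)}{\max(p,q)} .$$
The numbers $\re(k\omega)$ are the coordinates of $\pm\omega$. So Lemmas \ref{moment} and \ref{psi} bound $|F'(0)|$ below by a positive absolute constant. By the Cauchy estimates there is $N_0$, independent of $\gamma$, such that $F(2\pi i/N)\ne0$ for all $N\ge N_0$.

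Let $N\ge N_0$ and $\zeta=2\pi i/N$. To a measure $\mu$ associate the function
$$g\longmapsto\int\exp(\zeta\re g(v))\,d\mu(v)=\exp(\zeta\re g(z))\,\hat\mu(\bar g).$$
It is well defined on $D/N\Lambda$, and the assignment commutes with the action of $D$. So $(\delta_1,0)$ defines a class in $W_N\otimes\C$. Since $F(\zeta)\ne0$, Section 2 shows that this class is not in the span of the core curves in the directions $v_1,v_2$. That span is the image of $W_N\otimes\C$ under our affine map, which is a contradiction.

(2) Let $w\in H_1(X_N,\Sigma;\Z)$ be the difference of the left and right edges of one square, and let $W$ be its annihilator. It contains $dx$ and $dy$. The intersection of the images of $W$ under the translations of $X_N$ is $W_N$. So $W$ is a hyperplane, and an affine map that preserves $W$ preserves $W_N$. The two multitwists fix $w$, because $w$ has intersection number zero with every horizontal and vertical core curve. Now apply (1) and Lemma \ref{veech}.
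\end{proof}

\section{Graded subgroups and ping-pong}

A finitely generated subgroup $H$ of $A$ has a Stallings graph $\mathcal G$ \cite{st}. This is a finite connected graph with a base vertex $p_0$, and with oriented edges labelled $\alpha$ or $\beta$. Each vertex has at most one incoming and at most one outgoing edge with each label. A reduced word lies in $H$ if and only if it can be read along a closed path at $p_0$. By a \emph{loop} we mean an edge whose two ends coincide.

We call $H$ \emph{graded} if there are integer functions $s,t$ on the vertices, vanishing at $p_0$, with the following property: along every edge that is not a loop, $(s,t)$ increases by $(1,0)$ if the label is $\alpha$, and by $(0,1)$ if the label is $\beta$. For a subgroup of $[A,A]$, the exponent sums are such functions.

Let $H\ne A$ be graded. Exchanging the roles of $\alpha$ and $\beta$ by a reflection if necessary, we assume that some vertex has no $\alpha$-loop. Fix an integer $R$ that bounds $|s|$ and $|t|$, as large as we like, and put $K=4R+1$.

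We enlarge $\mathcal G$ as follows. A vertex without an $\alpha$-loop lies on a unique maximal path of $\alpha$-edges, possibly of length zero. On this path $t$ is constant and $s$ takes consecutive values. Using new vertices, close the path to a \emph{long} $\alpha$-cycle of length $4K$. Number its vertices consecutively by \emph{positions} $n\in(-2K,2K]$ that extend $s$. Attach a $\beta$-loop at each new vertex. In the same way, close the maximal $\beta$-paths of $\mathcal G$ to long $\beta$-cycles, with positions extending $t$, and attach an $\alpha$-loop at each of their new vertices.

Let $\Omega$ be the vertex set of the enlarged graph. Every vertex lies on exactly one $\alpha$-cycle and one $\beta$-cycle, where loops count as cycles. We give the $\alpha$-cycles weights $\phi$ and the $\beta$-cycles weights $\psi$, with the convention $\sgn0=1$:
\begin{center}
\begin{tabular}{l|cc}
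 & $\phi$ & $\psi$\\ \hline
long cycle & $1-2t$ & $1-4s$\\
loop of $\mathcal G$ & $-2t$ & $-4s$\\
new loop at position $n\ne2K$ & $K\sgn n$ & $K\sgn n$\\
new loop at position $2K$ & $0$ & $0$
\end{tabular}
\end{center}
All weights have absolute value at most $K$. We regard $\phi$ and $\psi$ as functions on $\Omega$. Write $p\alpha$ and $p\beta$ for the ends of the two edges leaving $p$. Define a right action of $A$ on $\Omega\times\Z^2$ by
\begin{equation}\label{action}
\begin{split}
(p;X,Y)\,\alpha&=(p\alpha;\ X,\ Y+2X+\phi(p)),\\
(p;X,Y)\,\beta&=(p\beta;\ X+4Y+\psi(p),\ Y).
\end{split}
\end{equation}

\begin{lem}\label{pingpong}
The stabilizer of $(p_0;0,0)$ is $H$.
\end{lem}

\begin{proof}
For every $n\in\Z$, the element $\alpha^n$ adds $n(2X+\phi(p))$ to $Y$, and $\beta^n$ adds $n(4Y+\psi(p))$ to $X$. By the choice of weights, a path in $\mathcal G$ from $p_0$ to $p$ leads to the state $(p;t(p),s(p))$. So $H$ fixes $(p_0;0,0)$.

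Now read a reduced word one syllable $\alpha^n$ or $\beta^n$ at a time. Call a state reached by an $\alpha$-syllable \emph{large} if $|Y|\ge\max(|X|,K)$. Call a state reached by a $\beta$-syllable \emph{large} if $|X|\ge2\max(|Y|,K)$. A large state is followed by a large state, because in the two cases the next syllable gives
$$|X'|\ge4|Y|-K-|X|\ge2|Y|,\qquad |Y'|\ge2|X|-K-|Y|\ge|X| .$$

A word that is not in $H$ and stays in $\mathcal G$ ends at a vertex other than $p_0$. So consider the first syllable that leaves $\mathcal G$.

Suppose that it is a power of $\alpha$. It ends at a vertex $p$ of a long $\alpha$-cycle, whose position is congruent to $Y$ modulo $4K$. Here $|X|\le R$, and $Y$ is not among the values of $s$ on the maximal path from which the cycle was made. In particular the state is not $(p_0;0,0)$. If $|Y|\ge K$, the state is large. Otherwise $p$ is a new vertex and $\psi(p)=K\sgn Y$. The next syllable, if there is one, stays at $p$ and gives $|X'|\ge4|Y|+K-R$. The syllable after that gives
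$$|Y'|\ge2|X'|-(2R+1)-|Y|\ge|X'|+R\ge K,$$
which is a large state.

Suppose instead that it is a power of $\beta$. Then $|Y|\le R$, and as before the state is not $(p_0;0,0)$. If $|X|\ge2K$, it is large. Otherwise $p$ is a new vertex and $\phi(p)=K\sgn X$. The next syllable stays at $p$ and gives $|Y'|\ge2|X|+K-R$. The syllable after that gives
$$|X'|\ge4|Y'|-K-|X|\ge2|Y'|+2R\ge2K,$$
which is again large. In neither case does the word return to $(p_0;0,0)$.
\end{proof}

\section{Slit covers and invariant subspaces}

We now find the action \eqref{action} in relative cohomology. The two-dimensional representation that appears is of the kind produced by Thurston's construction from two multitwists \cite{th}.

Let $D_h$ and $D_v$ be thin discs in $P$ around the edges $z_1z_2$ and $z_1z_4$. Relative to the corners, $T^2$ and $U^2$ are isotopic to Dehn twists, of opposite handedness, in collars of $\partial D_h$ and $\partial D_v$. We normalize intersection numbers so that a twist about $c$ with the handedness of $T^2$ acts by $v\mapsto v+\langle c,v\rangle c$.

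Consider a cover of $P$ that is unbranched over $z_1$. Each component of the preimage of $D_h$ is a \emph{horizontal disc}. Its center lies over $z_2$, and is joined by \emph{spokes}, the lifts of $z_1z_2$, to points over $z_1$. The twist $T^2$ has a lift that is the identity outside the horizontal discs, and that turns the inner part of each disc by one spoke. The same holds for $U^2$ and the \emph{vertical discs}. By choosing the monodromy around $z_2$ and $z_4$, we can make these two lifts induce any given transitive pair of permutations of the fiber over $z_1$.

Let $B$ be the cover whose fiber over $z_1$ consists of $\Omega$ and the midpoints of the edges of the enlarged graph, with the following permutations. The lift of $T^2$ moves points backwards by half an edge along the $\alpha$-cycles, and fixes the midpoints of the $\beta$-edges. The lift of $U^2$ does the same with $\alpha$ and $\beta$ exchanged. Thus $\alpha$ takes $p\alpha$ to $p$, and $\beta$ takes $p\beta$ to $p$.

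An $\alpha$-cycle $C$ of length $m$ gives a horizontal disc $\Delta_C$ with $2m$ spokes, ending alternately at vertices and at midpoints. Each of these midpoints $o$ also lies in a \emph{small} vertical disc, which has a single spoke $e_o$. For a $\beta$-cycle, horizontal and vertical are exchanged.

Choose a new $\beta$-loop $C_*$ of weight zero, and let $o_*$ be its midpoint. For every cycle $C\ne C_*$ we slit $B$ along the following edges (Figure \ref{fig}):
\begin{enumerate}
\item the $m$ spokes of $\Delta_C$ that end at midpoints, which form the \emph{star} of $C$;
\item for each of these midpoints $o$, the edge from the other end of $e_o$ to a point over $z_3$.
\end{enumerate}
Let $\hat B$ be the double cover obtained by gluing two copies $B^+,B^-$ of the slit surface crosswise along each slit. Over $z_1$, it is branched exactly at the midpoints other than $o_*$.

\begin{figure}[ht]
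\begin{tikzpicture}[scale=1.1]
\draw (0,0) circle (1.3);
\draw (0,-1)--(0,1);
\draw[line width=2pt] (-1,0)--(1,0);
\foreach \s in {-1,1}{
\draw (1.6*\s,0) ellipse (0.85 and 0.42);
\draw[dashed] (\s,0)--(2.2*\s,0);
\draw[line width=2pt] (2.2*\s,0)--(3.3*\s,0);
\fill (\s,0) circle (2.3pt);
\fill (2.2*\s,0) circle (2.3pt);
\draw[fill=white] (0,\s) circle (2.3pt);
}
\node at (0.22,0.9) {$p$};
\node at (1.08,0.18) {$o$};
\node at (1.72,0.18) {$e_o$};
\node at (-1.3,1.05) {$\Delta_C$};
\end{tikzpicture}
\caption{\label{fig}The disc $\Delta_C$ and its small discs for $m=2$. Slits are thick, and points of $\Omega$ are white.}
\end{figure}

We lift $\alpha$ and $\beta$ to $\hat B$. A disc $\Delta_C$ meets the slits only in its own star. The relevant generator turns its inner part by $1/m$ of a full turn, which preserves the star, and we lift it sheet by sheet. The small disc at $o\ne o_*$ contains two branch points, the ends of $e_o$. Its preimage is an annulus whose core $\nu_o$ is the preimage of $e_o$. There the relevant generator lifts to a double twist about each boundary circle. Over $\Delta_{C_*}$ and over the small disc at $o_*$ there are no slits, and we lift sheet by sheet. Outside the relevant discs we take the identity. This defines an action of the free group $A$ on $\hat B$ that commutes with the deck involution. Each element acts by a map isotopic to an affine lift.

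Let $V$ be the anti-invariant part of the rational first homology of $\hat B$ punctured only at the lifts $p^\pm$ of the points $p\in\Omega$. Let $\lambda_p\in V$ be a small counterclockwise circle around $p^+$, minus one around $p^-$. The $\lambda_p$ are linearly independent, and $A$ permutes them as it permutes $\Omega\subset B$.

\begin{lem}\label{classes}
There are $h,v\in V$, linearly independent modulo the $\lambda_p$, such that
$$\alpha h=h,\quad \alpha v=v+2h+\sum_{p}\phi(p)\lambda_p,\qquad
\beta v=v,\quad \beta h=h+4v+\sum_p\psi(p)\lambda_p .$$
\end{lem}

\begin{proof}
Let $C\ne C_*$ be a cycle of length $m$, and put $\lambda_C=\sum_{p\in C}\lambda_p$. Let $\mu_C$ be the closed curve that runs counterclockwise around the star along the border of the sheet $B^+$. It traverses the two lifts of each slit in opposite directions. So it is anti-invariant, and the corresponding curve for $B^-$ is $-\mu_C$. Let $\partial_\pm$ be the two lifts of $\partial\Delta_C$, oriented counterclockwise. The region between the star and $\partial_\pm$ is an annulus containing the punctures $p^\pm$, $p\in C$. Hence
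$$\partial_+-\partial_-=2\mu_C+\lambda_C .$$

Suppose that $C$ is an $\alpha$-cycle. For each midpoint $o$ of $C$, the curve $\nu_o$ crosses the preimage of $\Delta_C$ in one arc, which joins $\partial_-$ to $\partial_+$ through $o$. It meets no other horizontal disc. Orient it so that $\langle\mu_C,\nu_o\rangle=1$; then $\langle\partial_\pm,\nu_o\rangle=\pm1$. Put $\nu_C=\sum_o\nu_o$.

The map $\alpha$ fixes $\mu_C$. It permutes the inner parts of the $m$ oriented arcs, and drags each arc through $1/m$ of a turn in each of the two collars. The added pieces make up $\partial_+-\partial_-$, so
$$\alpha\nu_C=\nu_C+2\mu_C+\lambda_C .$$
The only vertical discs that $\mu_C$ and $\nu_C$ meet are the small discs at the midpoints of $C$. These contain no point of $\Omega$, so $\beta$ acts there as the fourth power of the twist about $\nu_o$. Thus
$$\beta\nu_C=\nu_C,\qquad \beta\mu_C=\mu_C-4\sum_o\langle\nu_o,\mu_C\rangle\nu_o=\mu_C+4\nu_C .$$
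Put $(h_C,v_C)=(\mu_C,\nu_C)$.

If $C$ is a $\beta$-cycle, orient the $\nu_o$ so that $\langle\mu_C,\nu_o\rangle=-1$. Both twists now have the other handedness, so the same formulas hold with $\alpha$ and $\beta$ exchanged. Put $(h_C,v_C)=(\nu_C,\mu_C/2)$.

In both cases $(h_C,v_C)$ satisfies the formulas of the lemma for weight $1$ on $C$ and weight $0$ on all other cycles. Also $\langle h_C,v_C\rangle>0$. Let $h$ and $v$ be the sums of the $h_C$ and of the $v_C$, each multiplied by the weight of $C$. The formulas hold, because $C_*$ has weight zero. Curves that belong to different cycles are disjoint, and some weight is non-zero, so $\langle h,v\rangle>0$. The $\lambda_p$ have intersection number zero with all closed curves, and the independence follows.
\end{proof}

Filling in punctures gives an $A$-equivariant surjection from the anti-invariant part $H^1(\hat B,\Sigma;\Q)^-$ onto $V$. Let $W'$ be the preimage of the span of $h$, $v$ and the $\lambda_p$ with $p\ne p_0$.

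\begin{lem}\label{stab}
The stabilizer of $W'$ in $A$ is $H$.
\end{lem}

\begin{proof}
The span $E$ of $h$, $v$ and all the $\lambda_p$ is $A$-invariant. To a state $(p;X,Y)$ attach the functional on $E$ that takes the value $X$ on $h$, $Y$ on $v$, $1$ on $\lambda_p$, and $0$ on the other $\lambda_{p'}$. By Lemma \ref{classes}, precomposition with elements of $A$ is the action \eqref{action}. The image of $W'$ is the kernel of the functional $(p_0;0,0)$. Two functionals of this form have the same kernel only if they are equal. Now apply Lemma \ref{pingpong}.
\end{proof}

The loop $C_*$ was left unslit for the sake of the next lemma. Let $\rho$ be the representation of $\pi_1(P^\circ)$ induced from the sign character of $\pi_1(B^\circ)$ that defines $\hat B$.

\begin{lem}\label{irred}
The representation $\rho$ is absolutely irreducible.
\end{lem}

\begin{proof}
It consists of signed permutation matrices, indexed by the fiber of $B$ over $z_1$. A small circle around $z_1$ acts diagonally, and the projection $\Pi$ onto its fixed space has support $\Omega\cup\{o_*\}$. The monodromy around $z_2$ fixes $o_*$, and moves each point of $\Omega$ to the midpoint of an $\alpha$-edge. So the product of $\Pi$ and its conjugate by this monodromy is the projection onto the single coordinate $o_*$. Since the underlying permutation action is transitive, the image of $\rho$ spans the full matrix algebra.
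\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ as in Theorem \ref{top}. Suppose first that $H\ne A$. Take $R$ so large that $\dim\rho$ exceeds the degree of $X_N\to P$. Let $Z$ be the cyclic cover of $P$ with group $\Z/30$ and monodromies $15,10,6,29$ at the four corners. Their orders $2,3,5,30$ are distinct; compare \cite[Remark 2]{wu}.

Let $M$ be a characteristic cover of $P$ that covers $X_N$, $\hat B$ and $Z$, and let $G$ be its deck group. It is a translation surface, and all points of $\Sigma$ are singular. Define three $G$-invariant subspaces of $H^1(M,\Sigma;\Q)$:
\begin{enumerate}
\item $W^{(1)}=W_N$, which contains $dx$ and $dy$;
\item $W^{(2)}=\Q[G]\,W'$;
\item $W^{(3)}$, the rational subspace whose complexification is the sum of the isotypic components of the faithful characters of $\Z/30$. Each of these components has dimension two \cite[Theorem 1.1]{wu}.
\end{enumerate}

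Let $e\in\Q[G]$ be the idempotent of the sign character of the deck group of $M\to B$. Then $eH^1(M,\Sigma;\Q)=H^1(\hat B,\Sigma;\Q)^-$ and $\Q[G]e\cong\rho$. By Lemma \ref{irred}, $e\Q[G]e=\Q e$. Therefore $W^{(2)}$ is a sum of copies of $\rho$, and
\begin{equation}\label{sat}
W^{(2)}\cap H^1(\hat B,\Sigma;\Q)^-=e\Q[G]eW'=W' .
\end{equation}

The irreducible representations of $G$ in $W^{(1)}\otimes\C$ factor through the deck group of $X_N\to P$. The representation $\rho$ does not, because of its dimension. The characters in $W^{(3)}\otimes\C$ do not, because the corner monodromies of $X_N$ have order four. Put
$$W=W^{(1)}\oplus W^{(2)}\oplus W^{(3)} .$$
An affine diffeomorphism $f$ of $M$ normalizes $G$, and so permutes the isotypic components. The permutation preserves the dimensions of the irreducible representations. Since $X_N$ is characteristic, it also preserves the property of factoring through the deck group of $X_N\to P$. Hence $f$ preserves $W$ if and only if it preserves each of the three summands.

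The map $f$ preserves $W^{(3)}$ if and only if the map it induces on $P$ fixes all four corners. Indeed, such a map fixes every character of $\pi_1(P^\circ)$, while any other map changes the order of the monodromy at some corner. By Theorem \ref{top}, $f$ therefore preserves both $W^{(1)}$ and $W^{(3)}$ if and only if it covers an element $\gamma$ of $A$. In that case, up to isotopy and an element of $G$, it covers our lift of $\gamma$ to $\hat B$. By \eqref{sat} it preserves $W^{(2)}$ if and only if $\gamma$ preserves $W'$, and by Lemma \ref{stab} this means $\gamma\in H$.

This proves (1) for $H\ne A$. For $H=A$ we omit $\hat B$ and $W^{(2)}$. Part (2) follows from Lemma \ref{veech}.
\end{proof}

\section{Topological types}

\begin{proof}[Proof of Theorem \ref{types}]
A finitely generated torsion-free Fuchsian group is determined up to quasiconformal conjugacy by the genus $g$, the number $c$ of cusps, and the number $b$ of ends of infinite area of its quotient surface. It is of the second kind if and only if $b\ge1$. By Theorem \ref{main}, it is enough to find a graded subgroup of each type $(g,c,b)$ with $b\ge1$.

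The surface $\mathbb H^2/A$ is a thickening of a graph with one vertex and two loops $\alpha,\beta$, each of which surrounds a cusp. So $\mathbb H^2/H$ is a thickening of the Stallings graph of $H$. The parabolic elements of $A$ are the conjugates of the non-zero powers of $\alpha$ and $\beta$. Hence the cusps of $\mathbb H^2/H$ correspond to the closed $\alpha$-cycles and $\beta$-cycles of the graph.

Similarly $\mathbb H^2/[A,A]$ is a thickening of the square grid. In the cyclic order at a vertex, the two horizontal edges are adjacent, and so are the two vertical edges. Consequently, for one of the two pairs of diagonally opposite squares at a vertex, the two boundary curves cross exactly once. Translating this pair shows that $\mathbb H^2/[A,A]$ has infinite genus. It therefore contains a $\pi_1$-injective compact subsurface of genus $g$ with $b$ boundary components. The fundamental group $H_0\subset[A,A]$ of this subsurface has no parabolic elements, so it has type $(g,0,b)$.

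In the Stallings graph of $H_0$ choose a vertex at which $t$ is maximal. It has no outgoing $\beta$-edge. Attach there a path of $c$ new $\beta$-edges, and put an $\alpha$-loop at each of the $c$ new vertices. The subgroup defined by the new graph is graded. Each loop adds one cusp, and changes neither the genus nor the number of other ends. So the subgroup has type $(g,c,b)$.
\end{proof}

\end{document}
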